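\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}

\def\C{{\mathbb C}}
\def\dbar{\bar\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{The openness theorem from H\"ormander's estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce Berndtsson's effective openness theorem, with the best constant,
from H\"ormander's $L^2$-estimate and the binomial series.
\end{abstract}
\maketitle

\section{Introduction}

If $u$ is plurisubharmonic and $e^{-u}$ is integrable near a point of $\C^n$,
then so is $e^{-pu}$ for some $p>1$. This was conjectured by Demailly and
Koll\'ar \cite{DK}. It was proved for $n=2$ by Favre and Jonsson \cite{FJ},
and in general by Berndtsson \cite{B}, who also bounded $p$ from below.

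This note gives a short proof of Berndtsson's theorem, bound included. We write
$B$ for the unit ball of $\C^n$ and $\omega_n$ for its volume. Integrals are
taken with respect to Lebesgue measure.

\begin{thm}\label{main}
Put $\delta_n=(3/4)^{n+1}\omega_n$. If $u\leq 0$ is plurisubharmonic in $B$ and
$A:=\int_B e^{-u}$ is finite, then
$$
\int_{B/2}e^{-pu}<\infty\qquad\text{for}\quad p=1+\delta_n/A.
$$
\end{thm}

The proof in \cite{B} rests on the positive curvature of a vector bundle of
infinite rank. Guan and Zhou \cite{GZ1}, and then Hiep \cite{Hiep}, derived the
more general strong openness theorem from the Ohsawa--Takegoshi extension
theorem; for another short proof see \cite{Chen1}. The lower bound on $p$ was
generalized in \cite{GZ2} and made sharp by Guan \cite{Guan}, who used a twisted
$\dbar$-estimate and a differential inequality for minimal $L^2$-integrals.
(Our value of $\delta_n$ also follows from his result.) Further proofs by
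positivity of curvature are in \cite{BG} and \cite{NW}. Recently Takakura
\cite{T} obtained Guan's result by integrating over $t$ a lower bound for
$\int(1+te^{pu})^{-2}$. That bound comes from a sharp division theorem, which is
proved with a twisted estimate for vector bundles and Skoda's curvature
inequality.

The proof below needs only the ordinary H\"ormander estimate, for scalar
functions and smooth weights on a ball. It involves no extension or division
theorem, no cutoff function and no differential inequality. The idea is a
comparison with the model case $n=1$, $e^{pu}=|z|^2$, in which
$\int_B(1-e^{pu})^k=\pi/(k+1)$. We show that whenever $e^{-pu}$ fails to be
integrable near some point of $\overline{B/2}$,
\begin{equation}\label{moments}
\int_B(1-e^{pu})^k\geq\frac{\delta_n}{k+1},\qquad k=0,1,2,\dots
\end{equation}
Now $e^{-u}$ is a power series in $1-e^{pu}$ with positive coefficients. Summing
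\eqref{moments} with these coefficients gives $A\geq\delta_n\,p/(p-1)$, and the
theorem follows.

The method for \eqref{moments} is adapted from the weight-lowering proof of the
Ohsawa--Takegoshi theorem in Chen's note \cite{Chen2}, which does not discuss
openness. There the exponent in the weight $(1-|z_n|^2)^k$ is lowered by one at
the cost of a factor $(k+1)/k$, using a change of weight in the manner of
Berndtsson and Charpentier \cite{BC}. What we add is that, for an extremal
function, this step works with $e^{pu}$ in place of $|z_n|^2$, and that it then
gives openness directly. The plan of decomposing the $e^{-u}$-weighted norm into
weaker norms comes from \cite{B}, and that of comparing minimal integrals from
\cite{Guan}.

Section 2 introduces the norms and contains the application of H\"ormander's
estimate. Section 3 compares the minima and proves the theorem.

\section{A sequence of norms on the Bergman space}

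Let $H^2$ be the space of square integrable holomorphic functions on $B$. Fix
$p>1$ and a plurisubharmonic function $u\not\equiv-\infty$ on $B$. For the time
being we assume that $u\leq-\epsilon$ for some $\epsilon>0$; this assumption is
removed in subsection \ref{conclusion}. Put
$$
\phi=pu,\qquad x=e^{\phi},\qquad
\|f\|_k^2=\int_B|f|^2(1-x)^k,\quad k=0,1,2,\dots
$$
Since $0\leq x\leq e^{-\epsilon}<1$, each $\|\cdot\|_k$ is a Hilbert norm on
$H^2$, equivalent to the usual norm $\|\cdot\|_0$. We denote its scalar product
by $\langle\cdot,\cdot\rangle_k$.

\begin{prop}\label{series}
There are numbers $c_k>0$ such that, for all $f$ in $H^2$,
$$
\int_B|f|^2e^{-u}=\sum_{k=0}^\infty c_k\|f\|_k^2,
\qquad\text{and}\qquad
\sum_{k=0}^\infty\frac{c_k}{k+1}=\frac{p}{p-1}.
$$
\end{prop}

\begin{proof}
The binomial series $t^{-1/p}=\sum c_k(1-t)^k$, valid for $0<t\leq1$, has
positive coefficients. For the first identity put $t=x$, which is positive
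almost everywhere, and integrate against $|f|^2$. For the second, integrate the
series over $0<t<1$.
\end{proof}

We use H\"ormander's estimate \cite{H1} in the following standard form, see
\cite[Th\'eor\`eme 4.1]{D}.

\begin{thm}\label{hormander}
Let $\psi$ be smooth and strictly plurisubharmonic on a ball $D\subset\C^n$. Let
$v$ be a smooth function and $Q\geq0$ a continuous function on $D$, with
$$
i\,\partial\bar v\wedge\dbar v\leq Q\,i\partial\dbar\psi
\qquad\text{and}\qquad\int_DQe^{-\psi}<\infty.
$$
Then there is a holomorphic function $h$ on $D$ such that
$$
\int_D|v-h|^2e^{-\psi}\leq\int_DQe^{-\psi}.
$$
\end{thm}

The first hypothesis says that $|\dbar v|^2_{i\partial\dbar\psi}\leq Q$, and
$w=v-h$ is H\"ormander's solution of $\dbar w=\dbar v$. Here is the case we need.

\begin{lma}\label{key}
For $f$ in $H^2$ and $k\geq1$ put
$$
v=\frac{x}{1-x}\,f,\qquad\psi=\phi-(k+1)\log(1-x).
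$$
Then there is a holomorphic function $h$ on $B$ such that
\begin{equation}\label{estimate}
\int_B|v-h|^2e^{-\psi}\leq\frac{\|f\|^2_{k-1}}{k+1}.
\end{equation}
\end{lma}

\begin{proof}
Suppose first that $\phi$ is smooth and strictly plurisubharmonic. The first two
derivatives of $-\log(1-e^t)$ are $e^t/(1-e^t)$ and $e^t/(1-e^t)^2$, both
positive for $t<0$. Hence $\psi$ is strictly plurisubharmonic, and
$$
\dbar v=\frac{x}{(1-x)^2}\,f\,\dbar\phi,\qquad
i\partial\dbar\psi\geq(k+1)\frac{x}{(1-x)^2}\,i\partial\phi\wedge\dbar\phi.
$$
Since $e^{-\psi}=(1-x)^{k+1}/x$, Theorem \ref{hormander} applies with
$$
Q=\frac{x|f|^2}{(k+1)(1-x)^2},\qquad
Qe^{-\psi}=\frac{|f|^2(1-x)^{k-1}}{k+1},
$$
and gives \eqref{estimate}.

In general, convolve $\phi$ with a standard radial mollifier of radius $1/j$ and
add $(|z|^2-1)/j$. This gives smooth strictly plurisubharmonic functions
$\phi_j\leq-\epsilon$ on $B_j=(1-1/j)B$, which tend to $\phi$ pointwise. Define
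$x_j$, $v_j$, $\psi_j$ from $\phi_j$, keeping the same $f$. The argument above
yields holomorphic functions $h_j$ on $B_j$ with
$$
\int_{B_j}|v_j-h_j|^2e^{-\psi_j}\leq\frac1{k+1}\int_{B_j}|f|^2(1-x_j)^{k-1}.
$$
The right side tends to that of \eqref{estimate} by dominated convergence. We
have $|v_j|\leq C|f|$ and $\psi_j\leq C$ with $C$ independent of $j$, so the
integrals $\int_{B_j}|h_j|^2$ are bounded. A subsequence of $h_j$ therefore
converges locally uniformly to a holomorphic function $h$, and Fatou's lemma
gives \eqref{estimate}.
\end{proof}

\section{Minimal norms and the proof of Theorem \ref{main}}

Fix a point $a$ in $B$ and put
$$
m_k=\min\{\|f\|_k^2:\ f\in H^2,\ f(a)=1\}.
$$
The minimum is attained, since it is taken over a closed affine subspace of a
Hilbert space. The number $m_0$ does not depend on $u$. It is the reciprocal of
the Bergman kernel of $B$ at $(a,a)$, that is, $m_0=\omega_n(1-|a|^2)^{n+1}$.

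\begin{thm}\label{monotone}
If $e^{-pu}$ is not integrable in any neighbourhood of $a$, then
$$
m_0\leq2m_1\leq3m_2\leq\cdots.
$$
\end{thm}

\begin{proof}
Let $k\geq1$ and let $f$ attain $m_k$. Then $f$ is orthogonal, for
$\langle\cdot,\cdot\rangle_k$, to all functions in $H^2$ that vanish at $a$.
Take $v$, $\psi$ and $h$ from Lemma \ref{key}. We have
$$
\int_B|v|^2e^{-\psi}=\int_B|f|^2x(1-x)^{k-1}=\|f\|_{k-1}^2-\|f\|_k^2.
$$
This is finite, so by \eqref{estimate} $|h|^2e^{-\psi}$ is integrable. As
$\psi-pu$ is bounded, $|h|^2e^{-pu}$ is integrable too. Thus $h$ lies in $H^2$,
and the hypothesis forces $h(a)=0$. Consequently
$$
\int_Bv\bar h\,e^{-\psi}=\langle f,h\rangle_k=0.
$$
By Pythagoras' theorem and \eqref{estimate},
$$
\|f\|_{k-1}^2-\|f\|_k^2=\int_B|v|^2e^{-\psi}\leq\int_B|v-h|^2e^{-\psi}
\leq\frac{\|f\|_{k-1}^2}{k+1}.
$$
Hence $k\,m_{k-1}\leq k\|f\|_{k-1}^2\leq(k+1)\|f\|_k^2=(k+1)m_k$.
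\end{proof}

\subsection{Conclusion of the proof}\label{conclusion}

Let $u$, $A$ and $p$ be as in Theorem \ref{main}. Suppose that there is a point
$a$, with $|a|\leq1/2$, near which $e^{-pu}$ is not integrable. Then
$m_0\geq\delta_n$. Take $\epsilon>0$ and form the norms $\|\cdot\|_k$ with
$u-\epsilon$ in place of $u$. Theorem \ref{monotone} gives
$\|1\|_k^2\geq m_k\geq\delta_n/(k+1)$, so by Proposition \ref{series}
$$
e^{\epsilon}A=\sum_{k=0}^\infty c_k\|1\|_k^2\geq\delta_n\,\frac{p}{p-1}=pA.
$$
This is false when $\epsilon<\log p$. Hence $e^{-pu}$ is integrable near every
point of the compact set $\overline{B/2}$, and Theorem \ref{main} is proved.
\qed

\subsection{Two comments}

The first comment is that $\delta_n$ cannot be increased. Let $|a|<1/2$, let $T$
be the involutive automorphism of $B$ that exchanges $0$ and $a$, and put
$u=(n/q)\log|T|^2$ with $q>1$. Then $e^{-qu}$ is not integrable near $a$. So any
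constant $\delta$ for which Theorem \ref{main} holds satisfies
$$
\delta<(q-1)\int_Be^{-u}=(q-1)\int_B|z|^{-2n/q}\,|\det T'(z)|^2.
$$
The density $(q-1)|z|^{-2n/q}$ has mass $q\omega_n$ on $B$ and concentrates at
the origin as $q\to1$. Thus
$\delta\leq\omega_n|\det T'(0)|^2=\omega_n(1-|a|^2)^{n+1}$, and letting
$|a|\to1/2$ gives $\delta\leq\delta_n$.

The second is that the same argument proves strong openness. Let $u\leq0$ be
plurisubharmonic, $u\not\equiv-\infty$, and let $F$ be holomorphic with
$\int_B|F|^2e^{-u}<\infty$. For $p>1$ let $N_p$ be the space of holomorphic $h$
with $\int_B|h|^2e^{-pu}<\infty$; it is unchanged when $u$ is replaced by
$u-\epsilon$. Redefine $m_k$ as the minimum of $\|\cdot\|_k^2$ on
$F+\overline{N_p}$, where the closure is taken in $H^2$. The minimizer is
orthogonal to $N_p$, which is all that the proof of Theorem \ref{monotone}
requires. Summing as before and letting $\epsilon\to0$, we obtain Guan's sharp
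inequality \cite{Guan} in the form
$$
\inf_{h\in N_p}\int_B|F-h|^2\leq\frac{p-1}{p}\int_B|F|^2e^{-u}.
$$
As $p\to1$ this exhibits $F$ as a locally uniform limit of functions whose germs
at any given point $a$ lie in $\bigcup_{p>1}\mathcal I(pu)_a$. Here
$\mathcal I(pu)_a$ is the ideal of holomorphic germs $h$ with $|h|^2e^{-pu}$
integrable near $a$. The union is an ideal, and ideals of germs are closed under
such limits \cite[Section 6.3]{H2}. Therefore $|F|^2e^{-pu}$ is integrable near
$a$ for some $p>1$, which is the theorem of Guan and Zhou \cite{GZ1}.

\end{document}
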